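\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}\ }{\hfill$\Box$\medskip}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}

\begin{document}

\title{\bf The $q$-tetrahedron algebra and\\
thin distance-regular graphs of\\ $q$-Racah type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a subconstituent algebra of a distance-regular graph of
$q$-Racah type, and suppose that all irreducible $T$-modules are thin.
Ito and Terwilliger found a homomorphism from the $q$-tetrahedron algebra
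$\boxtimes_q$ to $T$ whose image, along with two central elements,
generates $T$. We give a short, self-contained proof of their theorem.
Four generators of $\boxtimes_q$ act by bidiagonal matrices. We define the
other four as quotients of linear expressions in these, and each defining
relation then follows in a few lines. The proof allows $q$ to be a root of
unity, and it uses no classification of Leonard pairs or of
$\boxtimes_q$-modules.

\medskip
\noindent
{\bf Keywords}. $q$-Tetrahedron algebra, equitable presentation,
distance-regular graph, subconstituent algebra.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 17B37.
\end{abstract}

\section{Introduction}

The tetrahedron algebra of Hartwig and Terwilliger \cite{HT} is a
presentation of the three-point $\mathfrak{sl}_2$ loop algebra. Its
$q$-analog $\boxtimes_q$, due to Ito and Terwilliger \cite{qtet}, has eight
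generators $x_{ij}$ and twenty relations. In \cite{IT} the same authors
connected $\boxtimes_q$ with the distance-regular graphs of $q$-Racah type.
These are the $Q$-polynomial distance-regular graphs, of diameter $D\geq 3$,
whose eigenvalues and dual eigenvalues have the form
\[
\theta_i=\eta+uq^{2i-D}+vq^{D-2i},\qquad
\theta^*_i=\eta^*+u^*q^{2i-D}+v^*q^{D-2i}\qquad(0\leq i\leq D),
\]
with $q,u,v,u^*,v^*$ nonzero and $q^{2i}\neq1$ for $1\leq i\leq D$.
Let $T$ be the subconstituent algebra of such a graph, generated by the
adjacency matrix $A$ and the dual adjacency matrix $A^*$. The main theorem
of \cite{IT} says that if all irreducible $T$-modules are thin, then some
homomorphism $\vartheta:\boxtimes_q\to T$ satisfies
\begin{align*}
A&=\eta I+u\Phi\Psi^{-1}\vartheta(x_{01})+v\Psi\Phi^{-1}\vartheta(x_{12}),\\
A^*&=\eta^*I+u^*\Phi\Psi\vartheta(x_{23})+v^*\Psi^{-1}\Phi^{-1}\vartheta(x_{30}).
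\end{align*}
Here $\Phi,\Psi$ are central elements of $T$ defined by the split
decompositions. Our purpose is to prove this theorem more simply.

\medskip
\noindent
The proof in \cite{IT} starts from the classification of Leonard pairs and
lists a matrix for each generator on each irreducible $T$-module. The
matrices for $x_{02},x_{20}$ are Hessenberg, with ratios of $q$-shifted
factorials as entries, and the verification of the relations is omitted.
Ito, Rosengren and Terwilliger \cite{IRT} later described these modules,
called evaluation modules, in great detail, building on the structure theory
in \cite{qtet}. They assume that $q$ is not a root of unity. This excludes
the cycles, which are the only examples of the theorem named in \cite{IT}.
Miki \cite{miki} related $\boxtimes_q$-modules to modules and $L$-operators
for the quantum loop algebra. In \cite{Tseg} Terwilliger constructed
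$\boxtimes_q$-modules from arbitrary tridiagonal pairs of $q$-Racah type,
but without the above formula for $A^*$.

\medskip
\noindent
In \cite[Section 9]{IRT} and \cite{Tseg}, certain identities involving a
parameter $t$ are derived on spaces that are already $\boxtimes_q$-modules.
Among them is the equality of four expressions for a Casimir element. Our
main idea is to argue in the opposite direction. We take this equality as a
hypothesis on $x_{01},x_{12},x_{23},x_{30}$, and we {\it define}
\[
x_{13}=(qx_{12}-t)(q-tx_{01})^{-1},
\]
together with its three images under rotation of the indices. The Casimir
identities then say that these quotients are inverse in pairs, and they
imply the $q$-Serre relations. No entry of $x_{02}$ or $x_{20}$ is ever
computed. From \cite{IT} we keep the plan of treating one irreducible
$T$-module at a time and, up to rescaling, the bidiagonal matrices. The
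lemmas in Section 5 and Lemma \ref{lem:phi} are known, and we include short
proofs of them. The only outside inputs are the basic facts about $T$
recalled in Section 4.

\medskip
\noindent
Section 2 contains the definition of $\boxtimes_q$ and the quotient
construction. In Section 3 we apply the construction to the equitable
generators of $U_q(\mathfrak{sl}_2)$. Sections 4 and 5 concern the
subconstituent algebra and the split decompositions. The theorem is stated
and proved in Section 6.

\section{The $q$-tetrahedron algebra $\boxtimes_q$}

Let $\F$ be a field, and let $q\in\F$ be nonzero with $q^2\neq1$. Algebras
are associative with $1$. We abbreviate
\[
\ep=q-q^{-1},\qquad \{n\}=q^n-q^{-n},\qquad [f,g]_q=qfg-q^{-1}gf,
\]
and we call $(f,g)$ a {\it $q$-Weyl pair} if $[f,g]_q=\ep$. Note that if $h$
commutes with $f$, then $[f,gh]_q=[f,g]_q\,h$ and $[gh,f]_q=[g,f]_q\,h$.

\begin{definition}\label{def:tet}\rm \cite{qtet}
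The $\F$-algebra $\boxtimes_q$ has generators $x_{i,i+1}$, $x_{i,i+2}$
$(i\in\Z_4=\Z/4\Z)$, subject to the following relations for all $i\in\Z_4$.
\begin{enumerate}
\item[(i)] $x_{i,i+2}\,x_{i+2,i}=1$.
\item[(ii)] $(x_{i,i+1},x_{i+1,i+2})$, $(x_{i,i+1},x_{i+1,i+3})$ and
$(x_{i+3,i+1},x_{i+1,i+2})$ are $q$-Weyl pairs.
\item[(iii)] With $f=x_{i,i+1}$, $g=x_{i+2,i+3}$ and $[3]_q=q^2+1+q^{-2}$,
\[
f^3g-[3]_qf^2gf+[3]_qfgf^2-gf^3=0.
\]
\end{enumerate}
\end{definition}

\noindent
For nonzero $t\in\F$ put $t_0=t_2=t$ and $t_1=t_3=t^{-1}$.

\begin{definition}\label{def:square}\rm
A {\it $t$-square} in an $\F$-algebra is a sequence $\{X_i\}_{i\in\Z_4}$ such
that each $(X_i,X_{i+1})$ is a $q$-Weyl pair, and the element
\[
C_i=t_i(X_iX_{i+2}-1)+q^{-1}X_{i+1}+qX_{i+3}
\]
does not depend on $i$.
\end{definition}

\begin{note}\rm
The $C_i$ are the four expressions for the element called $\Upsilon$ in the
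Introduction of \cite{Tseg}.
\end{note}

\noindent
The next result is the key step.

\begin{proposition}\label{prop:key}
Let $\{X_i\}_{i\in\Z_4}$ be a $t$-square, and put
\[
P_i^\pm=q^{\pm1}-t_iX_i,\qquad Q_i^\pm=q^{\pm1}X_{i+1}-t_i .
\]
Suppose that all the $P_i^\pm$ are invertible. Then
\begin{equation}\label{eq:Z}
Q_i^+(P_i^+)^{-1}=(P_i^-)^{-1}Q_i^- .
\end{equation}
If $Z_i$ denotes this element, then $x_{i,i+1}\mapsto X_i$,
$x_{i+1,i+3}\mapsto Z_i$ respects the relations of $\boxtimes_q$.
\end{proposition}
\begin{proof}
Multiplying out the left-hand sides gives
\begin{align*}
P_i^-Q_i^+-Q_i^-P_i^+&=t_i\bigl(\ep-[X_i,X_{i+1}]_q\bigr)=0,\\
P_i^-P_{i+2}^+-Q_i^-Q_{i+2}^+&=t_i(C_i-C_{i+1})=0.
\end{align*}
The first line is (\ref{eq:Z}). The second gives relation (i), since
\[
Z_iZ_{i+2}=(P_i^-)^{-1}Q_i^-\,Q_{i+2}^+(P_{i+2}^+)^{-1}=1 .
\]
In particular $Q_i^+=Z_iP_i^+$ is invertible, and $Z_{i+2}Q_i^+=P_i^+$.

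The first pair in (ii) is $q$-Weyl by hypothesis. As $P_i^+$ commutes with
$X_i$ and $Q_i^+$ commutes with $X_{i+1}$,
\begin{align*}
[X_i,Z_i]_q\,P_i^+&=[X_i,Q_i^+]_q=q\ep-t_i\ep X_i=\ep P_i^+,\\
[Z_{i+2},X_{i+1}]_q\,Q_i^+&=[P_i^+,X_{i+1}]_q=q\ep X_{i+1}-t_i\ep=\ep Q_i^+ .
\end{align*}
Cancelling $P_i^+$ and $Q_i^+$ shows that the other two pairs are $q$-Weyl.

For (iii), let $L$ and $R$ be left and right multiplication by $X_i$, and put
$S=(qL-q^{-1}R)(q^{-1}L-qR)$. The relation to be proved is
$S(L-R)X_{i+2}=0$. The equation $C_i=C_{i+2}$ reads
\[
t_i(L-R)X_{i+2}=\ep(X_{i+1}-X_{i+3}).
\]
We have $(qL-q^{-1}R)X_{i+1}=\ep$ and $(q^{-1}L-qR)X_{i+3}=-\ep$. The two
factors of $S$ commute, so $SX_{i+1}=-\ep^2X_i=SX_{i+3}$. This proves (iii).
\end{proof}

\section{The algebra $U_q(\mathfrak{sl}_2)$ and evaluation modules}

We obtain $t$-squares from the relations in the equitable presentation of
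$U_q(\mathfrak{sl}_2)$ \cite{ITW}. Formula (\ref{eq:X}) below is the usual
evaluation map written in equitable generators, and the $C_i$ turn out to be
the familiar forms of the Casimir element; compare \cite[Section 3]{IRT}.

\begin{lemma}\label{lem:square}
Let $(x,y)$, $(y,z)$, $(z,x)$ be $q$-Weyl pairs in an $\F$-algebra, so that
we may define
\[
\nu_x=q(1-yz)=q^{-1}(1-zy),\qquad \nu_y=q(1-zx)=q^{-1}(1-xz).
\]
Then for nonzero $t\in\F$ the following is a $t$-square:
\begin{equation}\label{eq:X}
X_0=z+t^{-1}\nu_y,\qquad X_1=x,\qquad X_2=y,\qquad X_3=z+t\nu_x .
\end{equation}
\end{lemma}
\begin{proof}
Any $q$-Weyl pair $(f,g)$ satisfies $[f,1-fg]_q=0=[1-fg,g]_q$. Hence
$[y,\nu_x]_q$, $[\nu_x,z]_q$, $[z,\nu_y]_q$, $[\nu_y,x]_q$ all vanish. So
$(X_0,X_1)$, $(X_1,X_2)$, $(X_2,X_3)$ are $q$-Weyl pairs, and
$[X_3,X_0]_q=\ep z^2+[\nu_x,\nu_y]_q$. This last element equals $\ep$,
because
\begin{align*}
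[\nu_x,\nu_y]_q&=q^{-1}(1-zy)(1-xz)-q(1-zx)(1-yz)\\
&=-\ep+[y,z]_q+[z,x]_q-z[x,y]_qz=\ep(1-z^2).
\end{align*}
When (\ref{eq:X}) is substituted into $C_i$ the terms containing $t$ cancel,
leaving
\begin{align*}
C_0&=\nu_yy+q^{-1}x+qz,& C_1&=x\nu_x+q^{-1}y+qz,\\
C_2&=y\nu_y+q^{-1}z+qx,& C_3&=\nu_xx+q^{-1}z+qy.
\end{align*}
Thus $C_0=C_1=q^{-1}(x+y-xzy)+qz$ and $C_2=C_3=q(x+y-yzx)+q^{-1}z$.
These agree, since
\[
qyzx-q^{-1}xzy=(\ep+q^{-1}zy)x-(qzx-\ep)y=\ep(x+y-z).
\]
\end{proof}

\noindent
Fix an integer $d\geq0$. Let $e_0,\ldots,e_d$ be the standard basis of
$\F^{d+1}$, and put $e_{-1}=e_{d+1}=0$. Define matrices $x,y,z$ by
\begin{equation}\label{eq:xyz}
xe_n=q^{2n-d}e_n+e_{n+1},\qquad ye_n=q^{2n-d}e_n+\xi_ne_{n-1},\qquad
ze_n=q^{d-2n}e_n,
\end{equation}
where
\[
\xi_n=(1-q^{2n})(1-q^{2n-2d-2})=-q^{2n-d-1}\{n\}\{d+1-n\}.
\]
Then $(x,y)$, $(y,z)$, $(z,x)$ are $q$-Weyl pairs. Indeed, in each of the
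three $q$-commutators the off-diagonal terms cancel, and the only diagonal
entry that is not visibly $\ep$ is
\[
([x,y]_q)_{nn}=\ep q^{4n-2d}+q\xi_n-q^{-1}\xi_{n+1}=\ep
\]
(note that $\xi_0=\xi_{d+1}=0$). The resulting $t$-square (\ref{eq:X}) has
$X_1=x$, $X_2=y$ and
\begin{equation}\label{eq:X03}
X_0e_n=q^{d-2n}e_n-t^{-1}q^{d-1-2n}e_{n+1},\qquad
X_3e_n=q^{d-2n}e_n-tq^{d+1-2n}\xi_ne_{n-1}.
\end{equation}

\begin{proposition}\label{prop:eval}
Let $\F=\C$, and let $t$ be nonzero with $t\neq q^{d+1-2n}$ for
$1\leq n\leq d$. Then $\C^{d+1}$ has a $\boxtimes_q$-module structure in
which $x_{i,i+1}$ acts as the matrix $X_i$ above, for all $i\in\Z_4$.
\end{proposition}
\begin{proof}
To include the values $t=q^{\pm(d+1)}$, we first treat $q,t$ as
indeterminates. Let $\mathcal R=\C[q^{\pm1},t^{\pm1}]$, and work over its
field of fractions. Each $X_i$ is triangular over $\mathcal R$, with diagonal
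entries $q^d,q^{d-2},\ldots,q^{-d}$ in some order. Therefore
\[
\det P_i^\pm=q^{\pm(d+1)}\bigl(1-t_iq^{\mp(d+1)}\bigr)\Delta_i,
\qquad\mbox{where}\quad \Delta_i=\prod_{n=1}^d(1-t_iq^{d+1-2n}).
\]
These determinants are nonzero, so Proposition \ref{prop:key} applies. By the
two expressions (\ref{eq:Z}) and Cramer's rule, each entry of $\Delta_iZ_i$
lies in $\mathcal R$ after multiplication by $1-t_iq^{-d-1}$, and also after
multiplication by $1-t_iq^{d+1}$. These two factors are coprime in the unique
factorization domain $\mathcal R$, so $\Delta_iZ_i$ has its entries in
$\mathcal R$. No $\Delta_i$ vanishes at the given complex values of $q,t$.
We may therefore substitute these values into $X_i$ and $Z_i$, and the
relations of Definition \ref{def:tet} persist.
\end{proof}

\section{Distance-regular graphs; preliminaries}

From here on $\F=\C$. We collect the standard facts that we need; see
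\cite{bcn} and \cite[Section 3]{terwSub1}.

\medskip
\noindent
Let $\Gamma$ be a distance-regular graph with vertex set $\Omega$ and
diameter $D\geq3$. Give $V=\C^\Omega$ the usual Hermitian inner product. The
adjacency matrix has a spectral decomposition $A=\sum_{i=0}^D\theta_iE_i$
with distinct $\theta_i$, and we suppose that $E_0,\ldots,E_D$ is a
$Q$-polynomial ordering. Fix $\omega\in\Omega$. Let $E_i^*$ be the diagonal
projection onto the vertices at distance $i$ from $\omega$. The {\it dual
adjacency matrix} $A^*$ is diagonal, with
$A^*_{\sigma\sigma}=|\Omega|(E_1)_{\omega\sigma}$ for $\sigma\in\Omega$.
We have $A^*=\sum_{i=0}^D\theta_i^*E_i^*$ with distinct $\theta^*_i$.
By \cite[Lemma 3.2]{terwSub1},
\begin{equation}\label{eq:tri}
E_i^*AE_j^*=0,\qquad E_iA^*E_j=0\qquad\mbox{if } |i-j|>1 .
\end{equation}

\noindent
The {\it subconstituent algebra} $T$ is the matrix algebra generated by
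$A,A^*$. It contains all $E_i,E_i^*$. Since $A,A^*$ are real symmetric, $T$
is semisimple and $V$ is an orthogonal direct sum of irreducible $T$-modules.
If $W_1,\ldots,W_s$ represent the isomorphism classes of the summands, then by
Wedderburn's theorem restriction gives an algebra isomorphism
\begin{equation}\label{eq:wed}
T\cong{\rm End}(W_1)\times\cdots\times{\rm End}(W_s).
\end{equation}

\noindent
Let $W\subseteq V$ be an irreducible $T$-module. If $E_i^*W=0$, then
$\sum_{h<i}E_h^*W$ is a submodule by (\ref{eq:tri}). So the $i$ with
$E_i^*W\neq0$ form an interval, and likewise so do the $i$ with $E_iW\neq0$.
The module $W$ is {\it thin} if all the spaces $E_i^*W$, $E_iW$ have dimension
at most $1$. In that case write $\dim W=d+1$. The two intervals are then
$\rho\leq i\leq\rho+d$ and $\tau\leq i\leq\tau+d$, respectively. One calls
$\rho,\tau,d$ the {\it endpoint}, {\it dual endpoint} and {\it diameter} of
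$W$. They depend only on the isomorphism class of $W$.

\begin{note}\label{note:rev}\rm
The $Q$-polynomial property enters our arguments only through the
distinctness of the $\theta_i^*$ and (\ref{eq:tri}). The arguments therefore
remain valid when $E_i,\theta_i$ are replaced by $E_{D-i},\theta_{D-i}$. We
call this replacement {\it reversal}. It fixes $\rho,d$ and changes $\tau$ to
$D-d-\tau$.
\end{note}

\section{The split decompositions}

Throughout this section every irreducible $T$-module is assumed to be thin.
Both lemmas are thin cases of known results; see \cite[Theorem 4.6]{itt} for
the first, and \cite[Corollary 5.8, Theorem 6.2]{ds} and \cite{IT} for the
second.

\begin{lemma}\label{lem:split}
Let $W$ be an irreducible $T$-module with parameters $\rho,\tau,d$, and write
$\lambda_n=\theta_{\tau+n}$, $\lambda_n^*=\theta^*_{\rho+n}$. Choose
$0\neq w_0\in E_\rho^*W$ and put $w_n=(A-\lambda_{d+1-n}I)w_{n-1}$ for
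$1\leq n\leq d$. Then for $0\leq n\leq d$:
\begin{enumerate}
\item[\rm(i)] $w_0,\ldots,w_n$ is a basis of $E^*_\rho W+\cdots+E^*_{\rho+n}W$;
\item[\rm(ii)] $w_n,\ldots,w_d$ is a basis of $E_\tau W+\cdots+E_{\tau+d-n}W$;
\item[\rm(iii)] $Aw_n=\lambda_{d-n}w_n+w_{n+1}$ and
$A^*w_n=\lambda^*_nw_n+\phi_nw_{n-1}$, where $w_{-1}=w_{d+1}=0$ and
$\phi_1,\ldots,\phi_d$ are nonzero scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Call the sum $F_n$; it has dimension $n+1$. Suppose that $n<d$ and that
$w_0,\ldots,w_n$ is a basis of $F_n$. Then $w_{n+1}\in F_{n+1}$ by
(\ref{eq:tri}). Also $w_{n+1}\notin F_n$, since otherwise $F_n$ would be a
proper submodule. Now use induction.

(ii) By construction $E_{\tau+k}w_h=0$ for $k>d-h$. So the listed vectors lie
in the sum, and the dimensions agree.

(iii) The formula for $A$ follows from the construction and, for $n=d$, from
(ii). The vector $(A^*-\lambda_n^*I)w_n$ is in the span of
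$w_0,\ldots,w_{n-1}$ by (i), and in the span of $w_{n-1},\ldots,w_d$ by (ii)
and (\ref{eq:tri}). So it is a multiple $\phi_nw_{n-1}$. If $n\geq1$ and
$\phi_n=0$, then $w_n,\ldots,w_d$ span a proper submodule.
\end{proof}

\begin{definition}\label{def:split}\rm \cite{ds,IT}
For $-1\leq i,j\leq D$ let
\[
V^{\downarrow\downarrow}_{i,j}=(E_0^*V+\cdots+E_i^*V)\cap(E_0V+\cdots+E_jV),
\]
an empty sum being $0$. For $0\leq i,j\leq D$ let
$\tilde V^{\downarrow\downarrow}_{i,j}$ be the orthogonal complement of
$V^{\downarrow\downarrow}_{i-1,j}+V^{\downarrow\downarrow}_{i,j-1}$ in
$V^{\downarrow\downarrow}_{i,j}$. Define
$\tilde V^{\downarrow\uparrow}_{i,j}$ in the same way after reversal. Let
$\Phi$ and $\Psi$ be the matrices that act as $q^{i+j-D}$ on
$\tilde V^{\downarrow\downarrow}_{i,j}$ and on
$\tilde V^{\downarrow\uparrow}_{i,j}$, respectively, for all $i,j$.
\end{definition}

\begin{lemma}\label{lem:central}
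The matrices $\Phi,\Psi$ are well defined, and they are invertible central
elements of $T$. On an irreducible $T$-module with parameters $\rho,\tau,d$
they act as $q^{\rho+\tau+d-D}$ and $q^{\rho-\tau}$, respectively.
\end{lemma}
\begin{proof}
Write $V$ as an orthogonal direct sum of irreducible $T$-modules $W$. All
$E_h,E_h^*$ preserve each $W$, so $V^{\downarrow\downarrow}_{i,j}$ is the sum
of the spaces $W_{i,j}=W\cap V^{\downarrow\downarrow}_{i,j}$. By
orthogonality, $\tilde V^{\downarrow\downarrow}_{i,j}$ is the sum of the
orthogonal complements $\tilde W_{i,j}$ of $W_{i-1,j}+W_{i,j-1}$ in
$W_{i,j}$. By Lemma \ref{lem:split}(i),(ii),
\[
W_{i,j}={\rm span}\{w_n\;|\;\rho+n\leq i,\ \ \tau+d-n\leq j\}.
\]
Hence $\tilde W_{i,j}=\C w_n$ if $(i,j)=(\rho+n,\tau+d-n)$ with
$0\leq n\leq d$, and $\tilde W_{i,j}=0$ for all other $(i,j)$. So $V$ is the
direct sum of the $\tilde V^{\downarrow\downarrow}_{i,j}$, and $\Phi$ acts on
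$W$ as $q^{\rho+\tau+d-D}$. This scalar is nonzero and depends only on the
isomorphism class of $W$. By (\ref{eq:wed}), $\Phi$ is an invertible central
element of $T$. Reversal gives the assertions about $\Psi$.
\end{proof}

\section{The homomorphism $\vartheta:\boxtimes_q\to T$}

\begin{assumption}\label{ass}\rm
Every irreducible $T$-module is thin, and for $0\leq i\leq D$,
\[
\theta_i=\eta+uq^{2i-D}+vq^{D-2i},\qquad
\theta^*_i=\eta^*+u^*q^{2i-D}+v^*q^{D-2i}.
\]
Here $\eta,\eta^*\in\C$, the scalars $q,u,v,u^*,v^*\in\C$ are nonzero, and
$q^{2i}\neq1$ for $1\leq i\leq D$.
\end{assumption}

\begin{theorem}\label{thm:main}
{\rm (Ito and Terwilliger \cite{IT})}
If Assumption \ref{ass} holds, then some $\C$-algebra homomorphism
$\vartheta:\boxtimes_q\to T$ satisfies
\begin{align}
A&=\eta I+u\Phi\Psi^{-1}\vartheta(x_{01})+v\Psi\Phi^{-1}\vartheta(x_{12}),
\label{eq:main1}\\
A^*&=\eta^*I+u^*\Phi\Psi\vartheta(x_{23})+v^*\Psi^{-1}\Phi^{-1}\vartheta(x_{30}).
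\label{eq:main2}
\end{align}
\end{theorem}

\noindent
Two lemmas precede the proof. In both, Assumption \ref{ass} is in force and
$W$ is an irreducible $T$-module, with the notation of Lemma \ref{lem:split}.
Define nonzero scalars
\[
a=uq^{2\tau+d-D},\quad a'=vq^{D-d-2\tau},\quad
b=u^*q^{2\rho+d-D},\quad b'=v^*q^{D-d-2\rho},
\]
so that $\lambda_n=\eta+aq^{2n-d}+a'q^{d-2n}$ and
$\lambda^*_n=\eta^*+bq^{2n-d}+b'q^{d-2n}$. Reversal interchanges $a$ and
$a'$. The first lemma could be read off from Terwilliger's classification of
Leonard systems \cite[Theorem 1.9]{LS} (see also \cite{notes}), but the part
we need has a direct proof.

\begin{lemma}\label{lem:phi}
There is a nonzero $t\in\C$ such that for $1\leq n\leq d$ we have
$t\neq q^{d+1-2n}$ and
\begin{equation}\label{eq:phi}
\phi_n=\{n\}\{d+1-n\}\,(at^{-1}-a'q^{2n-d-1})(b-b'tq^{d+1-2n}).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $d\geq1$. Put $g_n=aq^{n-d}-a'q^{d-n}$ and
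$g_n^*=bq^{n-d}-b'q^{d-n}$, so that
\[
\lambda_k-\lambda_j=\{k-j\}g_{j+k},\qquad
\lambda^*_k-\lambda^*_j=\{k-j\}g^*_{j+k}.
\]
We have $w_n=p_n(A)w_0$, where
$p_n(\lambda)=\prod_{k=d+1-n}^d(\lambda-\lambda_k)$. In particular
$E_\tau w_0$ spans $E_\tau W$. Define $\alpha,\beta\in\C$ by
$E_\tau A^*E_\tau w_0=\alpha E_\tau w_0$ and
$E_\tau A^*E_{\tau+1}w_0=\beta E_\tau w_0$. By (\ref{eq:tri}),
$E_\tau A^*=E_\tau A^*(E_\tau+E_{\tau+1})$ on $W$. Applying this to $w_0$
gives $\lambda_0^*=\alpha+\beta$, and applying it to $w_n$ $(1\leq n\leq d)$
gives
\[
\lambda_n^*p_n(\lambda_0)+\phi_np_{n-1}(\lambda_0)
=\alpha p_n(\lambda_0)+\beta p_n(\lambda_1).
\]
Since $p_n(\lambda_0)\neq0$, we may rewrite this as
\[
\phi_n=(\lambda_{d+1-n}-\lambda_0)
\Bigl(\lambda_n^*-\lambda_0^*+\beta\Bigl(1-\frac{p_n(\lambda_1)}{p_n(\lambda_0)}\Bigr)\Bigr).
\]
The quotient telescopes:
\[
\frac{p_n(\lambda_1)}{p_n(\lambda_0)}
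=\prod_{k=d+1-n}^d\frac{\{k-1\}g_{k+1}}{\{k\}g_k}
=\frac{\{d-n\}g_{d+1}}{\{d\}g_{d+1-n}}
=1-\frac{\{n\}g_1}{\{d\}g_{d+1-n}}.
\]
Hence $\phi_n=\{n\}\{d+1-n\}\bigl(g_{d+1-n}g_n^*+\beta g_1/\{d\}\bigr)$.
Expanding $g_{d+1-n}g_n^*$, we get
\begin{equation}\label{eq:kappa}
\phi_n=\{n\}\{d+1-n\}\bigl(\kappa-ab'q^{d+1-2n}-a'bq^{2n-d-1}\bigr),
\end{equation}
with $\kappa$ independent of $n$. Choose $t\neq0$ with
$abt^{-1}+a'b't=\kappa$. Then (\ref{eq:kappa}) factors as (\ref{eq:phi}).

It remains to exclude the values $t=q^{d+1-2n}$. After reversal, with the same
$w_0$, Lemma \ref{lem:split} and (\ref{eq:kappa}) give {\it nonzero} scalars
\[
\phi'_n=\{n\}\{d+1-n\}\bigl(\kappa'-a'b'q^{d+1-2n}-abq^{2n-d-1}\bigr)
\qquad(1\leq n\leq d).
\]
Comparing with (\ref{eq:kappa}) at $n=1$, we find
$\phi'_1-\phi_1=\{1\}\{d\}(\kappa'-\kappa-g_dg_1^*)$. On the other hand
$\phi_1w_0=(A^*-\lambda_1^*I)(A-\lambda_dI)w_0$ and
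$\phi'_1w_0=(A^*-\lambda_1^*I)(A-\lambda_0I)w_0$, so
\[
\phi_1'-\phi_1=(\lambda_d-\lambda_0)(\lambda_0^*-\lambda_1^*)=-\{1\}\{d\}g_dg_1^* .
\]
Thus $\kappa'=\kappa=abt^{-1}+a'b't$, and $t=q^{d+1-2n}$ would force
$\phi'_n=0$.
\end{proof}

\begin{lemma}\label{lem:local}
The space $W$ has a $\boxtimes_q$-module structure such that, on $W$,
\[
A=\eta I+ax_{01}+a'x_{12},\qquad A^*=\eta^*I+bx_{23}+b'x_{30}.
\]
\end{lemma}
\begin{proof}
Take $t$ from Lemma \ref{lem:phi}, and make $\C^{d+1}$ a $\boxtimes_q$-module
by Proposition \ref{prop:eval}. Put $B=\eta I+aX_0+a'X_1$ and
$B^*=\eta^*I+bX_2+b'X_3$. By (\ref{eq:xyz}) and (\ref{eq:X03}),
\[
Be_n=\lambda_{d-n}e_n+\ell_{n+1}e_{n+1},\qquad
B^*e_n=\lambda_n^*e_n+\ell_n^*e_{n-1},
\]
where $\ell_n=a'-at^{-1}q^{d+1-2n}$ and $\ell_n^*=\xi_n(b-b'tq^{d+1-2n})$.
By (\ref{eq:phi}), $\ell_n\ell_n^*=\phi_n\neq0$ for $1\leq n\leq d$. So
$w_n\mapsto\ell_1\cdots\ell_ne_n$ defines a linear bijection
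$W\to\C^{d+1}$, and by Lemma \ref{lem:split}(iii) it carries $A,A^*$ to
$B,B^*$. Transport the module structure along this bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:local} gives a homomorphism $\boxtimes_q\to{\rm End}(W_k)$ for
each factor in (\ref{eq:wed}). Together these define
$\vartheta:\boxtimes_q\to T$. By Lemma \ref{lem:central}, the elements
$u\Phi\Psi^{-1}$, $v\Psi\Phi^{-1}$, $u^*\Phi\Psi$, $v^*\Psi^{-1}\Phi^{-1}$ act
on $W_k$ as the scalars $a,a',b,b'$ attached to $W_k$. So (\ref{eq:main1}) and
(\ref{eq:main2}) hold in every factor of (\ref{eq:wed}), and hence in $T$.
\end{proof}

\begin{remark}\rm
Since $A,A^*$ generate $T$, so do $\vartheta(\boxtimes_q)$ and the central
elements $\Phi,\Psi$. Ito and Terwilliger conjectured in \cite{IT} that
Theorem \ref{thm:main} holds without the thinness hypothesis. Our proof uses
that hypothesis, and we make no claim about the conjecture.
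\end{remark}

\end{document}
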